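\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Generalized Smarr relation and angular momentum bounds for stationary AdS black holes from averaged light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By averaging over a loop of light cones, we bound the volume term $V$ of the generalized Smarr relation from below in terms of mass, angular momentum and horizon area. The bound holds for stationary asymptotically anti-de Sitter black holes obeying the null energy condition in any dimension $n\geq4$, without axial symmetry. It implies $8\pi J^2<4(n-1)(n-2)MV$. In four dimensions the constant $4$ cannot be lowered below $2$, even under the dominant energy condition, so its conjectured value $1$ is false. We also construct, in every dimension, exact rotating solutions with dominant energy matter that saturate the reverse isoperimetric inequality. They disprove the rotating refinements of that inequality conjectured by Amo, Frassino and Hennigar.
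\end{abstract}

\tableofcontents

\section{Introduction}

Komar integrals turn the Smarr relation into an instance of Stokes' theorem \cite{BCH}. In anti-de Sitter backgrounds they leave a remainder. Barnich and Comp\`ere \cite{BC} computed it for the Kerr AdS black holes in all dimensions by integrating surface charges along a path in solution space. Their evaluation uses the explicit metrics, and it does not tell which values the remainder can take for other black holes.

The remainder is now usually expressed through the thermodynamic volume $V$, conjugate to the pressure $P=-\Lambda/8\pi$ \cite{KRT,CGKP,XTL}. Let $V_0$ be the volume of the Euclidean ball whose boundary has the area $A$ of the horizon, and set
\begin{equation}
U=\frac{(n-1)(n-2)}{8\pi}\,V,\qquad U_0=\frac{(n-1)(n-2)}{8\pi}\,V_0 .
\end{equation}
Cveti\v c, Gibbons, Kubiz\v n\'ak and Pope \cite{CGKP} conjectured the reverse isoperimetric inequality $U\geq U_0$; see \cite{FengLu,Kumar} for work towards it. Amo, Frassino and Hennigar \cite{AFH} conjectured that Kerr AdS has the largest area at given $M$, $J_a$ and $V$. In four dimensions this reads
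\begin{equation}\label{AFH}
U^2\geq U_0^2+J^4/M^2 .
\end{equation}
Bakhtiarizadeh \cite{Bakh} proposed the weaker four-dimensional bound
\begin{equation}\label{Bakh}
J^2<MU .
\end{equation}
The evidence for the last two comes from particular families of solutions. As far as we know, no bound of this kind involving $J$ has been proved for a general class of black holes. Recently, Goldstein, Jejjala and Nampuri \cite{GJN} found that the conjectures of \cite{CGKP,AFH} fail in seven-dimensional gauged supergravity. The mechanism there is that matter couplings vary with the pressure. That work leaves open the case of fixed matter couplings, considered here, and the four-dimensional inequalities.

In this article, we first write the Smarr relation of a general stationary black hole in a form where $V$ is a renormalized volume of the exterior. We then prove our main result: under the null energy condition,
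\begin{equation}\label{main}
U+b^2M\;\geq\;\sqrt{\big(1+b^2/l^2\big)\big(U_0^2+b^2J^2\big)}\qquad\text{for all } b\geq0,
\end{equation}
where $l$ is the AdS radius. In particular $J^2<4MU$. The focusing of light rays from infinity was used for positive mass theorems in \cite{PSW,Woolgar}, and for area and volume comparison in \cite{CCM,BF}. The new step is to integrate the comparison along a loop of light cones. The boundary terms then reduce to $M$ and $J$.

Next, we give exact rotating solutions with $U=U_0$ in every dimension. They solve an Einstein--Maxwell--scalar theory obeying the dominant energy condition and violate the conjectures of \cite{AFH}.

Finally, in the appendix, we construct four-dimensional black holes obeying the dominant energy condition with $J^2/MU$ arbitrarily close to $2$. Thus \eqref{Bakh} is false, and the best constant in $J^2\leq C\,MU$ lies between $2$ and $4$. We have not determined it. All our counterexamples contain matter, so \eqref{AFH} and \eqref{Bakh} remain open in vacuum.

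\section{Conserved quantities and volume}

\subsection{Class of spacetimes}\label{class}

We write $q=n-2\geq2$, set Newton's constant to one and take $\Lambda=-q(q+1)/2l^2$. The unit sphere $S^q$ has metric $h_{AB}$ and area $\cA_q$, and $\oint$ denotes integration over it. Thus $V_0(A)=\frac{\cA_q}{q+1}(A/\cA_q)^{(q+1)/q}$. In the derivations of sections 2 and 3 we put $l=1$. We make two assumptions.

\begin{enumerate}
\item[(i)] The spacetime is $\cM=\mathbb R\times\Sigma$, the vector $k=\partial_t$ is Killing, and the slices of constant $t$ are spacelike. The manifold $\Sigma$ is the union of a compact set and an end $(0,z_0]\times S^q$. It has a nonempty compact boundary $H$, not necessarily connected. The metric is smooth up to $\mathbb R\times H$, which is a Killing horizon that future directed causal curves can cross only to leave $\cM$. Every point can be reached from infinity by a future directed timelike curve.
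\item[(ii)] In the end, $ds^2=z^{-2}(dz^2+\gamma_{ij}dx^idx^j)$, where $\gamma$ is smooth up to $z=0$ and
\begin{equation}\label{FG}
\gamma=-\Big(1+\frac{z^2}4\Big)^2dt^2+\Big(1-\frac{z^2}4\Big)^2h+z^{q+1}\tau+O(z^{q+2}).
\end{equation}
The tensor $\tau_{ij}$ is traceless and conserved on $\mathbb R\times S^q$.
\end{enumerate}

Condition (i) describes the exterior together with its future horizon, and allows ergoregions. Condition (ii) is the standard fall-off. It admits electric charges, but not slowly decaying scalars. With $m_a$ the rotations of $S^q$ in orthogonal planes, the usual charges \cite{HIM,PS} are
\begin{equation}\label{charges}
M=\frac{q+1}{16\pi}\oint\tau_{tt},\qquad J_a=-\frac{q+1}{16\pi}\oint\tau_{tA}m_a^A .
\end{equation}

\subsection{Renormalized volume}

Contracting $k$ with the spacetime volume form gives a measure $d\Vol$ on $\Sigma$. Let $\Sigma_\varepsilon$ be $\Sigma$ with the region $z<\varepsilon$ removed, $\Vol_\varepsilon$ its measure, and $A_\varepsilon$ the area of its outer boundary. We define
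\begin{equation}\label{Vdef}
V=\lim_{\varepsilon\to0}\big[V_0(A_\varepsilon)-\Vol_\varepsilon\big].
\end{equation}
Bars will refer to pure AdS, where $\overline{\Vol}_\varepsilon=V_0(\bar A_\varepsilon)$. Since $\tau$ is traceless, $\Delta V=\lim(\overline{\Vol}_\varepsilon-\Vol_\varepsilon)$ exists, and $A_\varepsilon=\bar A_\varepsilon+\frac\varepsilon2\oint\tau_{tt}+O(\varepsilon^2)$. Hence $V=\Delta V+\frac1{2q}\oint\tau_{tt}$, that is,
\begin{equation}\label{UDelta}
U=\frac{q(q+1)}{8\pi}\,\Delta V+M .
\end{equation}

\subsection{Generalized Smarr relation}

In this subsection only, suppose that the horizon is connected and generated by $\xi=k+\Omega_am_a$, with Killing vectors $m_a$ tangent to $\Sigma$. The Komar integral of $\xi$ equals $\kappa A/8\pi$ on $H$. At $z=\varepsilon$ its integrand is
\[
\frac{\sqrt{-\gamma}}{8\pi z^{q+1}}\Big(\xi^t-\frac z2\gamma^{ti}\partial_z\gamma_{ij}\,\xi^j\Big).
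\]
By \eqref{FG}, the integral there is $\frac{q+1}{8\pi}\overline{\Vol}_\varepsilon+M-\Omega_aJ_a+O(\varepsilon)$. The difference of the two integrals is $\frac1{8\pi}\int R_{\mu\nu}\xi^\mu d\Sigma^\nu$, whose cosmological part is $\frac{q+1}{8\pi}\Vol_\varepsilon$. Using \eqref{UDelta}, we get
\begin{equation}\label{Smarr}
M-\Omega_aJ_a=\frac{\kappa A}{8\pi}+\frac{M-U/l^2}{n-2}+\int_\Sigma\Big(T_{\mu\nu}-\frac{T}{n-2}g_{\mu\nu}\Big)\xi^\mu d\Sigma^\nu .
\end{equation}
This is the identity that one obtains from a Killing potential when its ambiguity is fixed by the mass \cite{KRT,CGKP,AFH}. Therefore \eqref{Vdef} is the thermodynamic volume of those references. For Kerr AdS, $U=\frac{q}{8\pi}r_+A+\sum_aa_aJ_a$ \cite{CGKP}, and \eqref{Smarr} is the relation of \cite{BC}.

\section{Geometric derivation of the volume bound}

\subsection{Statement and consequences}

The claim is the following. \emph{If (i) and (ii) hold and $R_{\mu\nu}\ell^\mu\ell^\nu\geq0$ for all null $\ell$, then \eqref{main} holds, with $J$ the angular momentum in any plane and $A$ the total horizon area.} The rotation need not be a symmetry of the bulk.

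The two ends of the family \eqref{main} have a familiar form. The case $b=0$ is the reverse isoperimetric inequality. The limit $b\to\infty$ gives $M\geq|J|/l$, which is known from spinorial methods \cite{CMT}. The intermediate values contain the new information. Squaring \eqref{main} shows that a quadratic polynomial in $b^2$ is nonnegative on the half line, and hence
\begin{equation}\label{closed}
J^2+\frac{U_0^2}{l^2}\;\leq\;2MU+2\sqrt{\big(U^2-U_0^2\big)\Big(M^2-\frac{J^2}{l^2}\Big)} .
\end{equation}
It follows that $J^2<4MU$. It also follows that $U>U_0$ as soon as $J^2>2MU_0-U_0^2/l^2$. In vacuum, \eqref{Smarr} turns these into constraints on $M$, $J_a$, $\Omega_a$, $\kappa$ and $A$ alone.

\subsection{A loop of light cones}

View $S^q$ as the unit sphere in $\mathbb R^{q+1}$ and let $m=x^1\partial_2-x^2\partial_1$. Fix $b\geq0$. For $s\in\mathbb R/2\pi\mathbb Z$, define a cut $C_s$ of the boundary $z=0$ by
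\begin{equation}
t=f_s(x)=\arcsin\frac{b\,c_s}{\sqrt{1+b^2}},\qquad c_s=x^1\cos s+x^2\sin s .
\end{equation}
Its future unit normal within the boundary is
\begin{equation}\label{u}
u=\Gamma\,\partial_t+b\nabla c_s,\qquad \Gamma=\sqrt{1+b^2-b^2c_s^2},
\end{equation}
and its area element is $1/\Gamma$ times that of $S^q$.

By a \emph{ray} we mean the null geodesic of the conformal metric that leaves a point of $C_s$ in the direction $u+\partial_z$. Rays are labelled by $x\in S^q$. Let $\lambda$ be an affine parameter for the physical metric, with tangent $\ell$ normalized by $g(k,\ell)=-1$. Let $r^q$ be the transverse area of the rays per unit solid angle in $x$. Near the boundary, $zr$ is smooth and tends to $\Gamma^{-1/q}$, while $dz/d\lambda=z^2(\Gamma^{-1}+O(z))$. Thus
\begin{equation}\label{slope}
\frac{dr}{d\lambda}\longrightarrow-\varkappa,\qquad \varkappa=\Gamma^{-1-1/q},\qquad\text{as }z\to0 .
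\end{equation}

Choose any number $\Omega$, unrelated to the horizon, with $\nu^2=1+b^2-\Omega^2b^2>0$. Take $\nu>0$ and introduce the weight
\begin{equation}
w=1+\Omega\,\partial_sf_s=1+\Omega b\,\partial_sc_s/\Gamma .
\end{equation}

Consider for a moment pure AdS, with static radial coordinate $y$. The rays then form the past light cone of the point $t=\pi/2$, $y=b$, $x=(\cos s,\sin s,0,\dots)$. The function $r$ is linear in $\lambda$ and vanishes at this vertex. So $\varkappa^q$ is the area element of the set of vectors $\ell$ in the tangent space at the vertex.

Since $\partial_sf_s=-m(f_s)$, we have $w=-g(k+\Omega m,\ell)$ along the rays of AdS. At the vertex, $k+\Omega m$ is timelike with norm $\nu$. Hence $w>0$, and the vectors $\ell/w$ form a round sphere of radius $1/\nu$. This gives
\begin{equation}\label{sphere}
\oint(\varkappa/w)^q=\cA_q\,\nu^{-q},
\end{equation}
an identity between functions on $S^q$ that no longer refers to the bulk.

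\subsection{Focusing}

We return to $\cM$. The rays are hypersurface orthogonal, so Raychaudhuri's equation gives
\[
\frac qr\,\frac{d^2r}{d\lambda^2}=-|\text{shear}|^2-R_{\mu\nu}\ell^\mu\ell^\nu\leq0 .
\]
By \eqref{slope}, $dr/d\lambda\leq-\varkappa$ up to the first focal point. In particular, no ray returns to $z=0$ before a focal point, since that would take an infinite affine parameter.

We stop each ray at its first focal point or at the horizon, if it meets either. Let $r_*$ be the value of $r$ at the horizon if the ray gets there, and $r_*=0$ otherwise. Let $r_\varepsilon$ be the value where the ray first crosses $z=\varepsilon$. Integrating from that crossing onwards,
\begin{equation}\label{ray}
\int r^q\,d\lambda\leq\frac{r_\varepsilon^{q+1}-r_*^{q+1}}{(q+1)\varkappa}.
\end{equation}
In AdS this is an equality, with $r_*=0$.

To compute $r_\varepsilon$, use $z$ as the evolution parameter. The rays obey Hamilton's equations with Hamiltonian $-\sqrt{-\gamma^{ij}p_ip_j}$. This function and its derivatives in $x^i,p_i$ differ from those of AdS by $O(z^{q+1})$. The positions $x^i(z)$ and their derivatives with respect to the starting point therefore differ by $O(z^{q+2})$.

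The conformal metric induced on the section $z=\varepsilon$ thus differs from that in AdS by $\varepsilon^{q+1}\tau|_{C_s}+O(\varepsilon^{q+2})$. The trace of $\tau$ along $C_s$ is $\tau(u,u)$, and $(\varepsilon\bar r_\varepsilon)^{q+1}\to\varkappa$. So, uniformly in $x$ and $s$,
\begin{equation}\label{reps}
r_\varepsilon^{q+1}=\bar r_\varepsilon^{\,q+1}+\frac{q+1}{2q}\,\varkappa\,\tau(u,u)+O(\varepsilon).
\end{equation}

\subsection{Covering the exterior and the horizon}

Glue two copies of the conformal completion of $\cM$ along $z=0$. Since \eqref{FG} has no term linear in $z$, the doubled conformal metric is $C^2$. We take causal futures in this double. We may extend it slightly beyond the horizons, because curves that leave cannot come back. The slices are compact and spacelike and the metric is independent of $t$, so the limit curve theorem shows that $J^+(C_s)$ is closed.

A causal curve from a spacelike submanifold $C$ to a point outside $I^+(C)$ is a null geodesic normal to $C$, with no focal point before its end (\cite{HE}, section 4.5; \cite{ON}, theorem 10.51). The null normals of $C_s$ are $u+\partial_z$ and its mirror image. As shown above, such a geodesic cannot change copies before a focal point. Hence
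\begin{equation}\label{cover}
\text{every point of }\cM\text{ in }J^+(C_s)\setminus I^+(C_s)\text{ lies on a stopped ray.}
\end{equation}

By (i) and time translation, every orbit of $k$ meets $I^+(C_s)$. Because $k$ is timelike on the boundary, the orbit then stays in $I^+(C_s)$.

\paragraph{Horizon.}
Since $H$ is compact, $I^+(C_s)$ contains $[t_1,\infty)\times H$ for some $t_1$. On the other hand, $t>-\pi/2$ on $J^+(C_s)$. Along a horizon generator $t$ takes all real values, so each generator has a first point in $J^+(C_s)$. By \eqref{cover} this point is on a ray. The ray is transverse to the horizon, since otherwise it would itself be a generator.

The map from rays reaching the horizon to generators is therefore onto. All sections of a Killing horizon have the same area element, so the Jacobian of this map is $r_*^q$. Thus $A\leq\oint r_*^q$. H\"older's inequality and \eqref{sphere} give
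\[
A\leq\Big(\oint\frac{w\,r_*^{q+1}}{\varkappa}\Big)^{\frac q{q+1}}\big(\cA_q\nu^{-q}\big)^{\frac1{q+1}},
\]
or
\begin{equation}\label{holder}
\oint\frac{w\,r_*^{q+1}}{(q+1)\varkappa}\geq\nu\,V_0(A).
\end{equation}

\paragraph{Exterior.}
For $p\in\Sigma$, let $T_s(p)$ be the least $t$ with $(t,p)\in J^+(C_s)$. It is lower semicontinuous in $p$. By \eqref{cover}, the point $(T_s(p),p)$ lies on a stopped ray, with label $x$ say. Translating this ray in time so that it starts on $C_{s'}$ shows that
\[
T_{s'}(p)-T_s(p)\leq f_{s'}(x)-f_s(x)\qquad\text{for all }s'.
\]
Hence $T_s(p)$ is Lipschitz in $s$, and wherever it is differentiable,
\begin{equation}\label{env}
1+\Omega\,\partial_sT_s(p)=w(x).
\end{equation}

\subsection{Integrating along the loop}

Let $\langle\cdot\rangle_s$ denote the average over $s$. By periodicity, $\langle\partial_sT_s(p)\rangle_s=0$. Project the rays to $\Sigma$ along $k$. Because $g(k,\ell)=-1$, the measure $d\Vol$ pulls back to $r^qd\lambda$ times the measure of $S^q$. Using \eqref{env}, $w>0$ and the area formula,
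\begin{equation}
\Vol_\varepsilon=\Big\langle\int_{\Sigma_\varepsilon}(1+\Omega\,\partial_sT_s)\,d\Vol\Big\rangle_s\leq\Big\langle\oint w\int r^qd\lambda\Big\rangle_s .
\end{equation}
In AdS this is an equality for small $\varepsilon$, since each static worldline meets the cone exactly once. We subtract the inequality from the AdS identity, insert \eqref{ray}, \eqref{reps} and \eqref{holder}, and let $\varepsilon\to0$. The result is
\begin{equation}\label{pre}
\Delta V+\frac1{2q}\Big\langle\oint w\,\tau(u,u)\Big\rangle_s\geq\nu\,V_0(A).
\end{equation}

It remains to evaluate the boundary term. Writing $c=c_s$, we have
\[
\tau(u,u)=\Gamma^2\tau_{tt}+2b\,\Gamma\,\tau_{tA}\nabla^Ac+b^2\tau_{AB}\nabla^Ac\,\nabla^Bc .
\]
Since $\tau$ is stationary, conserved and traceless, it obeys $\nabla^A\tau_{tA}=0$, $\nabla^A\tau_{AB}=0$ and $h^{AB}\tau_{AB}=\tau_{tt}$.

The middle term integrates to zero, because $\Gamma\nabla c$ is a gradient. Also $\nabla_A\nabla_Bc=-c\,h_{AB}$, so
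\[
0=\oint\tau^{AB}\nabla_A(c\nabla_Bc)=\oint\big(\tau_{AB}\nabla^Ac\,\nabla^Bc-c^2\tau_{tt}\big).
\]
Hence $\oint\tau(u,u)=(1+b^2)\oint\tau_{tt}$.

Under $s\to s+\pi$, the function $w-1$ is odd, while the first and last terms of $\tau(u,u)$ are even. Only the middle term therefore contributes to $\langle(w-1)\tau(u,u)\rangle_s$. With $\langle\partial_sc\,\nabla c\rangle_s=-m/2$, it gives $-\Omega b^2\tau_{tA}m^A$. By \eqref{charges},
\begin{equation}
\Big\langle\oint w\,\tau(u,u)\Big\rangle_s=\frac{16\pi}{q+1}\big[(1+b^2)M+\Omega b^2J\big].
\end{equation}
Together with \eqref{UDelta}, this turns \eqref{pre} into
\begin{equation}
U+b^2M\geq\nu\,U_0-(\Omega b)(bJ),\qquad \nu^2+(\Omega b)^2=1+b^2 .
\end{equation}
Choosing $(\nu,-\Omega b)$ parallel to $(U_0,bJ)$ proves \eqref{main}.

\subsection{The four-dimensional Kerr AdS black hole}

As a check, consider Kerr AdS with $A=4\pi R^2$. Then $U_0=R^3$, equality holds in \eqref{AFH}, and $2MU=R^4+R^6/l^2+2J^2$. The right hand side of \eqref{closed} exceeds the left hand side by
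\[
R^4+J^2\Big(1+2\sqrt{1-J^2/l^2M^2}\Big).
\]
For $J=0$ and $R/l\to\infty$, the ratio of the two sides tends to one.

\section{Application to rotating black holes with round horizons}

We now show that the threshold found below \eqref{closed} cannot be removed: black holes with nonzero angular momentum can have $U=U_0$.

\subsection{Description of the solutions}

Let $K=\sum_aj_am_a$ and $j=\max_a|j_a|>0$, so that $|K|^2=h(K,K)\leq j^2$. Consider
\begin{equation}\label{LT}
ds^2=-N^2f\,dt^2+\frac{dr^2}f+r^2h_{AB}(dx^A-\omega K^Adt)(dx^B-\omega K^Bdt),
\end{equation}
with $N$, $f$ and $\omega$ functions of $r$. Metrics of this Lense--Thirring type have been studied as approximate slowly rotating solutions \cite{GK}, and occur as exact solutions with linear dilaton asymptotics \cite{CGL}.

The metric has Kaluza--Klein form over the $(t,r)$ plane, with field strength $\omega'K\,dr\wedge dt$. Put $\beta=r^2\omega'^2/4N^2$. In an orthonormal frame adapted to \eqref{LT}, the reduction formulas add three terms to the Ricci tensor of the metric with $\omega=0$. They are $2\beta|K|^2$ times the metric on the plane, $-2\beta K_AK_B$ on the sphere, and a mixed term proportional to $(r^{q+2}\omega'/N)'$.

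When $r^{q+2}\omega'/N$ is constant, rotation therefore changes the components $\rho,p_r,p_{AB}$ of $8\pi T_{\mu\nu}$ only by
\begin{equation}\label{KK}
\delta\rho=-\delta p_r=-\beta|K|^2,\qquad \delta p_{AB}=-\beta\big(|K|^2h_{AB}+2K_AK_B\big).
\end{equation}
We choose $N=1$ and $\omega=r^{-q-1}$, so that $\beta=\frac14(q+1)^2r^{-2q-2}$. For constants $\mu$ and $\alpha>0$, let
\begin{equation}\label{f}
f=1+\frac{r^2}{l^2}-\frac{\mu}{r^{q-1}}+\frac{2}{q\,r^{q-1}}\int_r^\infty\!\rho_0\,r^qdr,\qquad
\rho_0=\frac{\alpha}{r^{2q}}-q(q-2)j^2\beta .
\end{equation}
Before adding \eqref{KK}, one has $\rho=-p_r=\rho_0$ and $p_{AB}=p_0h_{AB}$, where
\[
p_0=-\rho_0-\frac rq\rho_0'=\frac\alpha{r^{2q}}-(q^2-4)j^2\beta .
\]

Choose a radius $r_+$ with
\begin{equation}\label{range}
r_+^2>r_0^2\equiv\frac{(q^2-q+2)(q+1)^2j^2}{4\alpha},\qquad q(q-1)\,r_+^{2q-2}\geq2\alpha,
\end{equation}
and fix $\mu$ by $f(r_+)=0$. The second condition gives $(r^{q-1}f)'>0$ for $r\geq r_+$, so $r_+$ is the outermost horizon and is nondegenerate.

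Set $dv=dt+dr/f$ and shift $x$ along $K$ by $\int\omega\,dr/f$. The metric becomes
\[
-f\,dv^2+2\,dv\,dr+r^2h_{AB}(dx^A-\omega K^Adv)(dx^B-\omega K^Bdv),
\]
which is regular at $r_+$. Condition (i) holds with the time function $v-\int\zeta\,dr$, where $\zeta>0$, $f\zeta<2$, and $\zeta=1/f$ for large $r$. Condition (ii) holds with $z$ a function of $r$. The tensor $\tau$ is that of Schwarzschild AdS with mass parameter $\mu$, plus a component $\tau_{tA}$ proportional to $K_A$.

\subsection{Matter fields}

The matter consists of a scalar $\sigma>r_0$, a map $X$ to $S^q$, and two Maxwell fields $F_I$. With $\epsilon$ the volume form, the Lagrangian is
\begin{equation}\label{Lag}
\begin{split}
16\pi\mathbf L={}&\big(R-2\Lambda-2\mathcal V-2\sigma^2\beta\,\mathcal G_{AB}\,\partial X^A\!\cdot\partial X^B\big)\epsilon\\
&+\sum_{I=1}^2\big(-Z_IF_I\wedge\star F_I+F_I\wedge F_I\wedge C_I\big).
\end{split}
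\end{equation}
Here functions of $r$ and $x$ are evaluated at $\sigma$ and $X$, and
\begin{gather*}
\mathcal V=(q-2)\beta\,(j^2-|K|^2),\qquad \mathcal G_{AB}=|K|^2h_{AB}-K_AK_B,\qquad Z_I=\frac{Q_I}{r^qE_I},\\
Q_1=1,\quad E_1=r^q(\rho_0+p_0-8j^2\beta),\qquad Q_2=2j^2-|K|^2,\quad E_2=4r^q\beta .
\end{gather*}
Let $\eta$ be the volume form of $S^q$. Since $K(Q_I)=0$, the $(q-1)$-forms $Q_Ii_K\eta$ are closed, and hence exact. We write $Q_Ii_K\eta=d\Theta_I$ and take $C_I=-\omega'\Theta_I/E_I$.

One has $E_1=2\alpha r^{-q}(1-r_0^2/r^2)>0$. Thus $Z_I>0$, while $\mathcal V$ and $\mathcal G$ are nonnegative. The terms with $C_I$ do not involve the metric. The stress tensor of \eqref{Lag} therefore obeys the dominant energy condition for every field configuration.

In the ingoing coordinates, the solution is
\begin{equation}
\sigma=r,\qquad X=x,\qquad F_I=E_I\,dr\wedge dv .
\end{equation}

\paragraph{Einstein equations.}
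Since $\mathcal G(K,\cdot)=0$, the pull-back of $\mathcal G$ has only components along the sphere in the adapted frame. Put $B=\frac12\sum_IZ_IE_I^2=\frac12(\rho_0+p_0)-2\beta|K|^2$. The matter gives
\begin{align*}
\rho=-p_r&=B+\mathcal V+(q-1)\beta|K|^2,\\
p_{AB}&=\big(B-\mathcal V-(q-1)\beta|K|^2\big)h_{AB}+2\beta\,\mathcal G_{AB}.
\end{align*}
As $\rho_0-p_0=2(q-2)j^2\beta$, these are $\rho_0+\delta\rho$ and $p_0h_{AB}+\delta p_{AB}$, as required.

\paragraph{Maxwell equations.}
They read $d(Z_I\star F_I)=F_I\wedge dC_I$. We choose the orientation so that $Z_I\star F_I=Q_I(\eta-\omega\,dv\wedge i_K\eta)$. Both sides then equal $-\omega'dr\wedge dv\wedge Q_Ii_K\eta$.

\paragraph{Scalar equations.}
Let $\mathcal E_\sigma$ and $\mathcal E_A$ be the Euler--Lagrange expressions of the scalars. When the other equations hold, diffeomorphism invariance gives $\mathcal E_\sigma d\sigma+\mathcal E_AdX^A=0$. The differentials $dr$ and $dx^A$ are independent, so all these expressions vanish.

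The theory was designed for these solutions. The field $\sigma$ is auxiliary and $\mathcal G$ is degenerate, and we make no claim about its dynamics or about stability.

\subsection{Mass, angular momenta and volume}

From \eqref{charges},
\begin{equation}
M=\frac{q\cA_q\,\mu}{16\pi},\qquad J_a=\frac{\cA_q\,j_a}{8\pi},\qquad A=\cA_qr_+^q .
\end{equation}
Since $\sqrt{-g}=r^q\sqrt h$, the definition \eqref{Vdef} gives
\begin{equation}\label{sat}
V=\frac{\cA_q}{q+1}\,r_+^{q+1}=V_0(A).
\end{equation}
The first law gives the same value. The matter couplings and the electric charges $\oint Q_I$ do not depend on $r_+$ or $l$, which are free parameters. By \eqref{f}, $\partial\mu/\partial(l^{-2})=r_+^{q+1}$ at fixed $r_+$. Hence $\partial M/\partial P$, at fixed area, angular momenta, charges and couplings, equals \eqref{sat}.

\paragraph{Four dimensions.}
With $\alpha=Q^2$, the solution is
\begin{gather*}
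ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\theta^2+r^2\sin^2\theta\Big(d\phi-\frac{2J}{r^3}dt\Big)^2,\\
f=1-\frac{2M}r+\frac{Q^2}{r^2}+\frac{r^2}{l^2},\\
\rho=-p_r=p_\theta=\frac{Q^2}{r^4}-\frac{9J^2\sin^2\theta}{r^6},\qquad p_\phi=\frac{Q^2}{r^4}-\frac{27J^2\sin^2\theta}{r^6}.
\end{gather*}
Conditions \eqref{range} become $6|J|<|Q|r_+$ and $|Q|\leq r_+$. Since $U=U_0$ and $J\neq0$, inequality \eqref{AFH} fails.

\paragraph{Higher dimensions.}
The intermediate conjectures 2-1 and 2-2 of \cite{AFH} require $V>V_0$ for small nonzero $J_a$, so they fail as well.

The strong conjecture requires a Kerr AdS black hole for comparison, whose AdS radius $l'$ is free. We find one as in \cite{GJN}. Fix $\alpha$, $r_+$ and $l$, and let $j\to0$. In the limit $\mu>r_+^{q-1}$, so a Schwarzschild AdS black hole with suitable $l'$ has the same $M$ and $V$. At zero rotation, the Kerr AdS map $(r_+,l',a_a)\mapsto(V,M,J_a)$ has a triangular, invertible Jacobian matrix. For small $j$ there is thus a Kerr AdS black hole with the same $M$, $J_a$ and $V$.

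Every rotating Kerr AdS black hole has $V>V_0(A_{\rm Kerr})$ \cite{CGKP}. By \eqref{sat}, $A>A_{\rm Kerr}$, which contradicts conjecture 1 of \cite{AFH}.

\appendix
\section{Four-dimensional black holes with $J^2/MU$ close to 2}

We construct smooth metrics satisfying (i) and (ii) whose stress tensor, defined by Einstein's equations, obeys the dominant energy condition. No Lagrangian is supplied for these examples. They describe a small black hole inside slowly rotating matter, which is under radial tension and concentrated near the equatorial plane.

Let $x=\cos\theta$ and $D=r\partial_r$. Let $\Delta$ and $\langle\cdot\rangle$ be the Laplacian and the average on $S^2$, and put $\Delta_4=\sin^{-3}\theta\,\partial_\theta\sin^3\theta\,\partial_\theta$. On smooth even functions $F(x)$ with $\langle F\rangle=0$, the operators $\Delta$ and $\Delta+2$ are invertible. The operator $\Delta_4$, which is the Laplacian on zonal functions of $S^4$, is invertible on those with $\langle F\sin^2\theta\rangle=0$.

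\paragraph{Profiles.}
For $\delta>0$, let $\psi$ be the multiple of $\sqrt{x^2+\delta^2}$ with $\langle\psi\rangle=\frac12$. Choose $\chi,\tilde\chi\in C_c^\infty(0,1)$ with values in $[0,1]$, with $\chi\not\equiv0$ and $\tilde\chi=1$ near the support of $\chi$. Both are evaluated at $(\ln r)/L$, where $L$ is large. Define
\begin{gather*}
\psi_\chi=\tfrac12+\chi\,(\psi-\tfrac12),\qquad P_\theta=(1+\cot\theta\,\partial_\theta)\psi_\chi,\qquad P_\phi=(1+\partial_\theta^2)\psi_\chi,\\
W=P_\theta+2P_\phi,\qquad I=\langle W\sin^2\theta\rangle,\qquad S=\frac{\chi^2W\sin^2\theta+L^{-1/2}\tilde\chi}{r^5},\\
\rho_0=\frac1{r^2(1+r)(1+re^{-L})},\qquad p_0=-\rho_0-\frac r2\rho_0' .
\end{gather*}
Applied to $\sqrt{x^2+\delta^2}$, the two angular operators give $\delta^2(x^2+\delta^2)^{-1/2}$ and $\delta^2(1+\delta^2)(x^2+\delta^2)^{-3/2}$. So $P_\theta$ and $P_\phi$ have positive lower bounds independent of $L$. Also $0<p_0<\rho_0$.

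\paragraph{Metric.}
For small $\epsilon>0$, take \eqref{LT} with $K=\partial_\phi$, $l=1/\epsilon$ and
\begin{gather*}
f=1+\epsilon^2r^2-\frac{2\epsilon^2}r-\frac\epsilon r\int_0^r\rho_0r^2dr,\qquad N=1-\frac\epsilon2\int_r^\infty\langle S\rangle\,r\,dr,\\
\omega=\int_r^\infty\frac{6N\hat J}{r^4}\,dr,\qquad \hat J(r)=\frac\epsilon2\int_0^r\chi I\,\frac{dr}r .
\end{gather*}
The function $rf$ is increasing and has a single zero $r_+=O(\epsilon^2)$. To this metric we add $\epsilon$ times
\begin{equation}\label{pert}
-2\Phi\,(dt^2+dr^2+r^2h)+2(DY)\,dr^2+2Yr^2h-\frac{2\varpi}r\sin^2\theta\,dt\,d\phi,
\end{equation}
where
\begin{gather*}
\varphi=-\frac{\chi}{2r}\Delta^{-1}(\psi-\tfrac12),\qquad \Phi_2=\frac{r^2}2\Delta^{-1}(S-\langle S\rangle),\qquad \varpi=-2\chi\,\Delta_4^{-1}(W-\tfrac32I),\\
\Phi=(\Delta+2)D\varphi+\Phi_2,\qquad Y=2(D^2+D+\Delta)\varphi+2(\Delta+2)^{-1}(D+1)\Phi_2 .
\end{gather*}
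The perturbation vanishes outside the support of $\chi$. Conditions (i) and (ii) therefore hold for small $\epsilon$, as in section 4.

Around flat space, the linearized Einstein tensor of \eqref{pert} has the following components, where $\Pi$ is the azimuthal momentum density:
\begin{equation}\label{lin}
\begin{gathered}
r^2p_r=(\Delta+2)Y,\quad r^2p_\theta=(1+\cot\theta\,\partial_\theta)DY,\quad r^2p_\phi=(1+\partial_\theta^2)DY,\\
r^2(\rho+p_r)=2(D^2+D+\Delta)\Phi-(\Delta+2)DY,\\
\Pi=-\frac{\sin\theta}{2r^4}(D^2-3D+\Delta_4)\varpi .
\end{gathered}
\end{equation}
All other components vanish. Indeed, $\Phi$ is a Newtonian potential and contributes only $2\nabla^2\Phi$ to $\rho$. The $Y$ terms follow from the Gauss--Codazzi equations of the spheres, whose mean curvature is unchanged, and from the Bianchi identity. The last line is the usual frame dragging equation.

\paragraph{Energy condition.}
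We fix $L$ large and then take $\epsilon$ small.

On the support of $\chi$, both $1/r$ and $re^{-L}$ are exponentially small in $L$, and each $D$ acting on $\chi$ gives a factor $1/L$. We add \eqref{lin} to the contribution of the metric \eqref{LT}. For the coefficient of $\epsilon$ in $8\pi T_{\mu\nu}$, this gives $\rho+p_r=S$ exactly, and
\begin{gather*}
r^3\rho=P_\theta+P_\phi+O(1/L),\qquad r^3p_\theta=P_\theta+O(1/L),\qquad r^3p_\phi=P_\phi+O(1/L),\\
r^4\Pi=\big(\chi W+O(1/L)\big)\sin\theta .
\end{gather*}
A boost along $\phi$ removes $\Pi$. It lowers $\rho$ and $p_\phi$ by
\[
\frac{\Pi^2}{\rho+p_\phi}\big(1+O(r^{-2})\big)=\frac{\chi^2W\sin^2\theta+O(1/L)}{r^5}.
\]
In the boosted frame, $\rho+p_r=(L^{-1/2}+O(1/L))/r^5>0$. The inequalities $\rho>p_r,|p_\theta|,|p_\phi|$ also hold for large $L$. The dominant energy condition is thus strict at first order on a compact range of $r$, so it holds exactly there for small $\epsilon$.

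Outside the support of $\chi$, the metric is \eqref{LT} with $\hat J$ locally constant. By \eqref{KK}, the exact stress tensor is diagonal and $\rho+p_r=2fN'/rN\geq0$. On the support of $\tilde\chi$ the remaining inequalities are strict at first order, because $N$ changes the pressures only by $O(\epsilon r^{-5})$.

Elsewhere $N$ is constant. With $\beta=9\hat J^2/r^6$, we have exactly $p_r=-\rho$ and
\begin{gather*}
\rho-p_\phi\geq\rho-p_\theta=\epsilon(\rho_0-p_0)>0,\\
\rho+p_\theta\geq\rho+p_\phi=\epsilon(\rho_0+p_0)-4\beta\sin^2\theta .
\end{gather*}
The last expression is positive for small $\epsilon$. Indeed, $\hat J$ vanishes for $r\leq1$ and is $O(\epsilon)$ otherwise, while $r^4\rho_0$ has a positive lower bound on $r\geq1$.

\paragraph{Charges and volume.}
Below, integrals of $\chi$ and $\tilde\chi$ are over their argument in $(0,1)$. From the asymptotic form of the metric,
\[
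M=\frac{\epsilon L}{2(1-e^{-L})}+\epsilon^2,\qquad J=\frac{\epsilon L}2\int\chi I .
\]
The trace of \eqref{pert} has zero angular average, so it changes the volume only at order $\epsilon^2$. By \eqref{Vdef} and an integration by parts,
\begin{align*}
U&=r_+^3+3\int_{r_+}^\infty(1-N)\,r^2dr+O(\epsilon^2)\\
&=\frac{\epsilon L}2\int\big(\chi^2I+L^{-1/2}\tilde\chi\big)+O(\epsilon^2).
\end{align*}
Letting $\epsilon\to0$ and then $L\to\infty$, we obtain
\begin{equation}
\frac{J^2}{MU}\longrightarrow\frac{\big(\int\chi I\big)^2}{\int\chi^2I}.
\end{equation}
Now $W=3\psi_\chi-3x\,\partial_x\psi_\chi+2(1-x^2)\partial_x^2\psi_\chi$, and integrating by parts gives $I=\langle(12x^2-2)\psi_\chi\rangle$. As $\chi$ approaches $1$ on $(0,1)$, the limit tends to $\langle(12x^2-2)\psi\rangle$. As $\delta\to0$, the function $\psi$ tends uniformly to $|x|$, and $\langle(12x^2-2)|x|\rangle=2$. Thus $J^2/MU$ comes arbitrarily close to $2$.

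\end{document}
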